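# Study of Behaviours via Infinite Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Ludics, a type is a behaviour, that is, a set of designs equal to its bi-orthogonal. Fouqueré and Quatrini proved that the behaviours denoting formulas of multiplicative-additive Linear Logic (MALL) are exactly the regular and finite ones. We remove each of these two hypotheses. Pavaux suggested that regularity alone should capture μMALL, the extension of MALL with least and greatest fixed points. We prove that every μMALL behaviour is regular, refute the converse, and give the exact statement: a behaviour denotes a μMALL formula iff it is regular, local and rational. On the way we describe all regular behaviours, and we extend the correspondence to infinite formulas with a Borel condition on their branches. We end by dropping regularity. Adding intersection to MALL gives a grammar for exactly the finite behaviours, and two layers of arbitrary intersections give every behaviour.

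## 1. Introduction

### 1.1. Context

Girard's Ludics [Gir01] starts from untyped objects, the designs, and from their interaction. Types come afterwards, as behaviours. Every MALL formula denotes a behaviour, but most behaviours denote no MALL formula.

Fouqueré and Quatrini [FQ18] located MALL among behaviours by looking at visitable paths, the traces of interactions between a behaviour and its orthogonal. They call a behaviour *regular* when these paths are closed under views and shuffles, and *finite* when its incarnation is a finite set of finite designs. Their main theorem says that a behaviour is regular and finite iff it is generated by the grammar

$$
\begin{aligned}
\mathbf P&::=\mathbf 0\mid\mathbf 1\mid{\downarrow}\mathbf N\mid\mathbf N^\perp\mid\mathbf P\otimes\mathbf P\mid\mathbf P\oplus\mathbf P\\
\mathbf N&::=\top\mid\bot\mid{\uparrow}\mathbf P\mid\mathbf P^\perp\mid\mathbf N⅋\mathbf N\mid\mathbf N\,\&\,\mathbf N .
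\end{aligned}
\tag{MALL}
$$

They leave open the problem of a grammar for all behaviours.

### 1.2. Ludics and Infinite Games

Designs may be read as innocent strategies, and interactions as plays [Fag06, FQ13]. In Game Semantics, fixed points are handled by putting a winning condition on infinite plays [Cla09]. Ludics has no such datum, since an infinite interaction is simply a failure. A behaviour nevertheless decides which infinite paths its designs may contain. Visitable paths are finite and do not record this decision, so we shall have to recover it.

### 1.3. Extensions with fixed points

Baelde, Doumane and Saurin [BDS15] interpreted μMALL in Terui's version of Ludics [Ter11], and proved completeness for essentially finite designs. Pavaux [Pav17] proved regularity for inductive data types and for the functional types built on them. She proposed that regularity without finiteness characterizes μMALL, and noted that even the stability of regularity under general fixed points was missing. To our knowledge these are the closest results.

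In infinitary proof theory, a derivation is valid when each infinite branch carries a good thread [NW96, FS13, BDS16, Dou17]. Valid derivations are known to be sound for totality semantics [EJS21] and for reducibility candidates [CL26]. Our notion of valid design is borrowed from this tradition, and one inclusion of Proposition 4.5 is the Ludics counterpart of these soundness results.

### 1.4. Our aim

We want to know what remains of the theorem of [FQ18] when its hypotheses are removed. We work in its setting, Girard's original Ludics on a base with one address, and obtain the following.

- The regular behaviours form one interval for each possibly infinite formula tree (Theorem 3.4).
- Those that are moreover *local* and Borel correspond exactly to formula trees with a Borel set of infinite branches (Theorem 3.9).
- **A behaviour denotes a μMALL formula iff it is regular, local and rational** (Theorem 4.8). No condition is redundant, so Pavaux's proposal holds in one direction and fails in the other.
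- **MALL with intersection generates exactly the finite behaviours, and MALL with arbitrary intersections generates all behaviours** (Theorem 5.2).

### 1.5. Our methodology

We extend paths and views to infinite sequences, and we test behaviours with *plain* designs, which always answer on an address that has just been created. Plain designs detect validity, and fixed points act on them as they do on ordinary trees. Determinacy then shows that two valid designs cannot interact forever.

### 1.6. Content of the paper

Section 2 fixes notation. Section 3 studies regular behaviours without finiteness. Section 4 characterizes μMALL. Section 5 treats arbitrary behaviours. The annex shows that the Borel hypothesis of Section 3 cannot simply be erased.

## 2. Ludics in Terms of Plays

We refer to [Gir01, FQ18] for designs, orthogonality and incarnation. All bases are $\vdash\langle\rangle$ or $\langle\rangle\vdash$. Designs and behaviours are moved to other addresses by renaming, without further notice.

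### 2.1. Plays and Designs

It is convenient to name an action and its opposite by a single object. A *move* is a pair $(\sigma,I)$ of an address, its focus, and a ramification. It belongs to player $P$ if $\sigma$ has even length, and to player $O$ otherwise. It is a *root* if $\sigma=\langle\rangle$. The move $(\sigma,I)$ *justifies* $(\sigma.i,J)$ when $i\in I$. Throughout, $X$ is one of the players and $Y$ is the other.

**Definition 2.1 (View, Play).** The $X$-view $\ulcorner s\urcorner_X$ of a finite sequence of moves is defined by:

- $\ulcorner s\urcorner_X=s$ if $s$ is empty or is a single root;
- $\ulcorner sm\urcorner_X=\ulcorner s\urcorner_X\,m$ if $m$ belongs to $X$;
- $\ulcorner sns'm\urcorner_X=\ulcorner sn\urcorner_X\,m$ if $m$ belongs to $Y$ and is justified by $n$.

A *play* is a finite or infinite alternating sequence of moves with distinct foci, starting with a root if non-empty, and satisfying visibility: in each prefix $sm$ with $s$ non-empty and $m$ a move of $X$, the justifier of $m$ occurs in $\ulcorner s\urcorner_X$.

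An *$X$-view* is a play in which each non-root move of $Y$ is justified by the preceding move. An *infinite $X$-view of a play $p$* is an infinite $X$-view whose finite prefixes are $X$-views of prefixes of $p$.

Views of plays are plays. A finite play is read by $X$ as a legal path of [FQ18] by making the moves of $X$ positive, making the others negative, and appending $\maltese$ if it is the turn of $X$. All legal paths arise in this way, and the two readings of a play are dual.

**Definition 2.2 (Chain, Thread, Arena).** A non-empty play in which each non-root move is justified by the preceding one is a *chain* if finite, and a *thread* if infinite. Each move of a play $s$ ends a chain, formed by its successive justifiers. These are the *chains of $s$*. A *thread of $s$* is a thread whose finite non-empty prefixes are chains of $s$.

An *arena* is a set $T$ of chains closed under non-empty prefixes. A play is *over $T$* if its chains belong to $T$.

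Chains are the trivial chronicles of [FQ18]. A move justifies finitely many moves of a given play, so every infinite play has a thread by König's lemma. An immediate induction gives:

> **(V)** If $c$ is an $X$-view, the $Y$-view of a prefix of $c$ ending with $m$ is the chain of $m$. Hence the infinite $Y$-views of $c$ are the threads of $c$.

Designs of $P$ are the positive designs, and designs of $O$ the negative ones. Let $D$ be a design of $X$ and $v$ a finite $X$-view with $X$ to move. The *answer* $D(v)$ is the move or daimon that follows $v$ in a chronicle of $D$, if there is one. A play is *consistent* with $D$ if each of its moves by $X$ is the answer of $D$ to the current $X$-view.

The *interaction* of two opposite designs is obtained by letting them answer in turn. It is a play [Fag06, FQ13], the longest one consistent with both. It either ends with the answer $\maltese$, or is *blocked* by an undefined answer, or is infinite. The designs are orthogonal in the first case only.

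### 2.2. Completion and Visitability

For a positive behaviour $\mathbf B$, put $\mathbf B_P=\mathbf B$ and $\mathbf B_O=\mathbf B^\perp$. A play is *visitable* if it is the interaction of a design of $\mathbf B_P$ with a design of $\mathbf B_O$. We write $T(\mathbf B)$ for the arena of all chains of visitable plays. Properties defined for positive behaviours are applied to negative ones through the orthogonal.

**Definition 2.3 (Completion).** Let $s$ be a finite or infinite play over $T$. The design $s^X_T$ of $X$ answers $m$ to $\ulcorner s'\urcorner_X$ whenever $s'm$ is a prefix of $s$ and $m$ belongs to $X$. It answers $\maltese$ to every other $X$-view over $T$ that is consistent with these answers and has $X$ to move. It has no other answer. We write $s^X$ when $T$ consists of all chains.

Coherence holds because the foci of $s$ are distinct. For finite $s$, the design $s^X$ is the completed design of [FQ18], where the finite case of the next lemma is proved.

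**Lemma 2.4.** *Let $\mathbf B$ be a positive behaviour and $s$ a play.*

1. *If $s$ is consistent with some $D\in\mathbf B_X$, then $s^X\in\mathbf B_X$.*
2. *If $s$ is infinite, we cannot have both $s^P\in\mathbf B_P$ and $s^O\in\mathbf B_O$.*
3. *If $s$ is finite, it is visitable iff $s^P\in\mathbf B_P$ and $s^O\in\mathbf B_O$. In particular, visitable plays are closed under prefixes.*

*Proof.* The design $s^X$ never blocks, and its proper answers are answers of $D$. Against $E\in\mathbf B_Y$, it therefore follows the convergent interaction of $D$ with $E$ until a daimon is played. This proves 1. The interaction of $s^P$ with $s^O$ is $s$, and it converges iff $s$ is finite. Together with 1, this gives 2 and 3. ∎

**Lemma 2.5.** *For a behaviour $\mathbf B$, the following are equivalent:*

1. *$\mathbf B$ is finite;*
2. *there is a finite set $K$ of moves such that each design of $\mathbf B$ includes a design of $\mathbf B$ whose moves lie in $K$;*
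3. *finitely many plays are visitable.*

*In particular, $\mathbf B$ is finite iff $\mathbf B^\perp$ is.*

*Proof.* For 1 ⇒ 2, take incarnations. For 2 ⇒ 3, the smaller design has the same interactions with $\mathbf B^\perp$ as the larger one, so visitable plays are repetition-free sequences over $K$. For 3 ⇒ 1, an incarnated design is a union of views of prefixes of visitable paths. ∎

## 3. To Grasp Regular Behaviours from Arenas

An arena is the syntax tree of a possibly infinite MALL formula. We first show that regularity says exactly that a behaviour has such a tree. We then examine what the tree leaves undecided.

### 3.1. Regularity

By definition [FQ18], $\mathbf B$ is regular when the visitable paths of $\mathbf B$, and those of $\mathbf B^\perp$, are closed under prefixes, daimon, views and legal shuffles. The first two closures always hold.

We need two facts about the shuffle of paths $rp$ and $rq$, where $r$ is positive-ended and $p,q$ are positive-ended negative paths on disjoint bases. Its elements are $r$ followed by an interleaving of actions of $p$ and $q$. It contains $rpq$ when $p$ is daimon-free.

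The next proposition reformulates results of [FQ18, §4.2]; see also [Pav17].

**Proposition 3.1.** *$\mathbf B$ is regular iff every finite play over $T(\mathbf B)$ is visitable.*

*Proof.* Views and shuffles create no new chain, so the condition is sufficient.

Suppose $\mathbf B$ regular, and let $t\in T(\mathbf B)$. Take a shortest visitable play whose last move has chain $t$. Both its views have the same property, so both are equal to it. It is therefore $t$, and $t$ is visitable.

We now use induction on the length of a play $s$ over $T(\mathbf B)$. The empty play and chains are visitable. Otherwise, let $m$ be the last non-root move of $s$ that is not justified by its predecessor. Write $s=wnw'mc$, where $n$ justifies $m$ and $w'$ is non-empty.

The sequence $wnmc$ is a play, since each move of $mc$ is justified by its predecessor there. Both $wnmc$ and $wnw'$ are over $T(\mathbf B)$ and shorter than $s$, hence visitable. The moves of $mc$ lie at or under the focus of $m$, and no move of $w'$ does. Read by the player of $n$, the play $s$ is thus a legal shuffle of these two plays after their common prefix $wn$. Hence $s$ is visitable. ∎

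### 3.2. Valid Designs

A *game* is a pair $G=(T,\Omega)$, where $T$ is an arena and $\Omega$ is a set of threads over $T$. Player $P$ *owns* the threads in $\Omega$, and $O$ owns the other threads over $T$.

**Definition 3.2.** A design $D$ of $X$ is:

- *total* on $T$ if, for each finite $X$-view $v$ over $T$ consistent with $D$ and with $X$ to move, $D(v)$ is $\maltese$ or a move $m$ such that $vm$ is over $T$;
- *valid* for $G$ if it is total on $T$, and each infinite $X$-view over $T$ consistent with $D$ has a thread owned by $X$;
- *plain* if all its daimon-free chronicles are chains.

We write $\mathrm{Tot}_X(T)$, $\mathrm{Val}_X(G)$ and $\mathrm{Pl}_X(G)$ for the sets of total, valid, and valid plain designs of $X$.

The interaction of two designs total on $T$ is over $T$ and is never blocked. If $X$ owns all threads, then $\mathrm{Val}_X(G)=\mathrm{Tot}_X(T)$.

**Lemma 3.3.** *For every game, $\mathrm{Val}_X(G)=\mathrm{Pl}_Y(G)^\perp$. Hence $\mathrm{Val}_X(G)$ and $\mathrm{Tot}_X(T)$ are behaviours.*

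*Proof.* Let $D\in\mathrm{Val}_X(G)$ and $E\in\mathrm{Pl}_Y(G)$, and suppose that their interaction $p$ is infinite. Since $E$ is plain, $p$ is an $X$-view. It therefore has a thread $t$ owned by $X$. By (V), $t$ is an infinite $Y$-view of $p$, so it is consistent with $E$. As $t$ is its own only thread, this contradicts the validity of $E$.

Conversely, let $D\in\mathrm{Pl}_Y(G)^\perp$. Let $c$ be an $X$-view over $T$ consistent with $D$, which is either finite with $X$ to move, or infinite with no thread owned by $X$. By (V), the design $E=c^Y_T$ is plain and its infinite views are the threads of $c$. So $E\in\mathrm{Pl}_Y(G)$.

The interaction of $D$ with $E$ begins with $c$ and converges. Hence $c$ is finite, and $D(c)$ is $\maltese$ or a move $m$ that $E$ answers. In the latter case $m$ does not occur in $c$, so by Definition 2.3 its chain is in $T$. Thus $D$ is valid. ∎

**Theorem 3.4.** *A positive behaviour $\mathbf B$ is regular iff there is an arena $T$ such that*

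$$\mathrm{Tot}_O(T)^\perp\subseteq\mathbf B\subseteq\mathrm{Tot}_P(T).$$

*In that case $T=T(\mathbf B)$.*

*Proof.* By Lemma 3.3, the condition says that $\mathbf B_X\subseteq\mathrm{Tot}_X(T)$ for both players.

Let $\mathbf B$ be regular, $T=T(\mathbf B)$ and $D\in\mathbf B_X$. Let $v$ be as in the definition of totality. By Proposition 3.1, $v$ is visitable, so $v^Y\in\mathbf B_Y$. The interaction of $D$ with $v^Y$ begins with $v$ and is visitable. Hence $D(v)$ is $\maltese$ or extends $v$ over $T$.

Conversely, assume the two inclusions. Then visitable plays are over $T$. If $s$ is a finite play over $T$, the design $s^X$ is total on $T$ and has finitely many proper answers. It is therefore orthogonal to $\mathrm{Tot}_Y(T)\supseteq\mathbf B_Y$, so it belongs to $\mathbf B_X$. By Lemma 2.4, $s$ is visitable. Thus $T=T(\mathbf B)$, and Proposition 3.1 applies. ∎

When $T$ has no thread, the interval is a single point. In general it can be very large.

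**Example 3.5.** Let $T$ consist of the chains in which $P$ always uses the ramification $\{1,2\}$ and $O$ always uses $\{0\}$. Identify the word $i_1\dots i_k\in\{1,2\}^*$ with the address $i_1.0.\cdots.i_k.0$.

The $P$-views over $T$ are chains. A design $D\in\mathrm{Tot}_P(T)$ thus determines a tree $S_D\subseteq\{1,2\}^*$, the set of nodes where it plays a proper move. Every tree, including the empty one, arises in this way. Let $\mathcal I$ be a family of trees that contains the finite ones and is downward closed for inclusion. Put

$$\mathbf B_{\mathcal I}=\{D\in\mathrm{Tot}_P(T)\;;\;S_D\in\mathcal I\}.$$

For an infinite tree $S$, let $p_S$ be the $O$-view in which $O$ asks for the nodes of $S$ in breadth-first order and $P$ answers at each of them. A total design $D$ is orthogonal to $p_S^O$ iff $S\not\subseteq S_D$. Hence

$$\mathbf B_{\mathcal I}=\mathrm{Tot}_P(T)\cap\{p_S^O\;;\;S\notin\mathcal I\}^\perp$$

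is a behaviour. It includes $\mathrm{Pl}_P(T,\emptyset)$, whose designs have finite trees. By Lemma 3.3 its orthogonal is included in $\mathrm{Tot}_O(T)$, so it is regular. Three choices of $\mathcal I$ are instructive.

- Take the trees whose infinite branches lie in a prescribed set. This gives $2^{2^{\aleph_0}}$ regular behaviours with the same arena.
- Take the trees with at most one infinite branch. The behaviour is regular and has a single first action. Yet it is not of the form ${\downarrow}\mathbf M\otimes{\downarrow}\mathbf N$, since the left and right halves of its designs cannot be combined freely. So the decomposition step used in [FQ18] fails without finiteness.
- Take the trees with finitely many infinite branches. The behaviour, which we call $\mathbf W$, satisfies $\mathbf W={\downarrow}{\uparrow}\mathbf W\otimes{\downarrow}{\uparrow}\mathbf W$.

### 3.3. Local Behaviours

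Regularity makes a finite play acceptable as soon as its views are. The behaviour $\mathbf W$ shows that this need not persist in the limit. We now require that it does.

**Definition 3.6.** A positive behaviour $\mathbf B$ is *local* if the following holds for both players $X$ and every infinite play $p$ whose finite prefixes are visitable:

> if $c^X\in\mathbf B_X$ for every infinite $X$-view $c$ of $p$, then $p^X\in\mathbf B_X$.

The *game of $\mathbf B$* is $G(\mathbf B)=(T(\mathbf B),\Omega(\mathbf B))$, where $\Omega(\mathbf B)$ is the set of threads $t$ over $T(\mathbf B)$ such that $t^P\in\mathbf B$.

A game $G$ is *balanced* if every design of $\mathrm{Val}_P(G)$ is orthogonal to every design of $\mathrm{Val}_O(G)$.

By Lemma 3.3, we always have $\mathrm{Val}_P(G)^\perp\subseteq\mathrm{Val}_O(G)$. So $G$ is balanced iff equality holds.

**Proposition 3.7.** *The map $\mathbf B\mapsto G(\mathbf B)$ is a bijection from regular local positive behaviours to balanced games. Its inverse is $G\mapsto\mathrm{Val}_P(G)$.*

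*Proof.* Let $G=(T,\Omega)$ be balanced and $\mathbf B=\mathrm{Val}_P(G)$. Then $\mathbf B_X=\mathrm{Val}_X(G)$ for both players. By Theorem 3.4, $\mathbf B$ is regular with arena $T$.

For an infinite play $p$ over $T$, the design $p^X$ is total, and the infinite $X$-views consistent with it are those of $p$. So $p^X\in\mathbf B_X$ iff each infinite $X$-view of $p$ has a thread owned by $X$. This gives both locality and $\Omega(\mathbf B)=\Omega$.

Now let $\mathbf B$ be regular and local, and put $G=(T,\Omega)=G(\mathbf B)$. It suffices to prove that $\mathbf B_X=\mathrm{Val}_X(G)$ for both players. Designs of $\mathbf B_X$ are total by Theorem 3.4.

*Step 1. For an infinite $X$-view $c$ over $T$, exactly one of $c^X\in\mathbf B_X$ and $c^Y\in\mathbf B_Y$ holds.*

By Lemma 2.4, at most one holds. If $c^X\notin\mathbf B_X$, then $c^X$ has an infinite interaction with some $E\in\mathbf B_Y$, since both designs are total.

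This interaction is $c$. Indeed, suppose that it has followed $c$ so far and that $Y$ plays $n$. As $c^X$ does not answer $\maltese$, the move $n$ occurs in $c$. It is new, and it is the root or its predecessor in $c$ has already been played, since that predecessor is its justifier. So $n$ is the next move of $c$, and $c^X$ answers with the following one.

Thus $c$ is consistent with $E$, and $c^Y\in\mathbf B_Y$ by Lemma 2.4. In particular, for both players, a thread $t$ over $T$ is owned by $X$ iff $t^X\in\mathbf B_X$.

*Step 2. $\mathbf B_X\subseteq\mathrm{Val}_X(G)$.*

Let $c$ be an infinite $X$-view over $T$ consistent with a design of $\mathbf B_X$. Then $c^X\in\mathbf B_X$, so $c^Y\notin\mathbf B_Y$. By locality and (V), some thread $t$ of $c$ has $t^Y\notin\mathbf B_Y$. This thread is owned by $X$.

*Step 3. $\mathrm{Val}_X(G)\subseteq\mathbf B_X$.*

Suppose that a valid design $D$ has an infinite interaction $p$ with a design of $\mathbf B_Y$. Then $p^Y\in\mathbf B_Y$, so $p^X\notin\mathbf B_X$. By locality, some infinite $X$-view $c$ of $p$ has $c^X\notin\mathbf B_X$. By Step 1, $c^Y\in\mathbf B_Y$.

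Each thread $t$ of $c$ is consistent with $c^Y$ by (V). So $t^Y\in\mathbf B_Y$, and $Y$ owns $t$. Since $c$ is consistent with $D$, this contradicts validity. ∎

Give the set of threads the product topology, moves being discrete. A game $(T,\Omega)$ is *Borel* if $\Omega$ is. We use Martin's theorem [Mar75]: in a two-player game of perfect information on a countable tree, where a player who cannot move loses and the winning set of infinite branches is Borel, one player has a winning strategy.

The idea of extracting a bad branch from a refutation of the formula comes from soundness arguments for infinitary proofs [NW96, BDS16].

**Proposition 3.8.** *Every Borel game is balanced.*

*Proof.* Suppose that two valid designs have an infinite interaction $p$. Consider the following auxiliary game on the chains of $p$. It starts from the first move of $p$. When the current chain ends with a move of one player, the other player must extend it to a chain of $p$. A player who cannot do so loses, and a thread is won by its owner. By Martin's theorem, some player $Y$ has a winning strategy $\tau$.

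We build increasing $X$-views of prefixes of $p$, each ending with a move of $X$ and having only chains that conform to $\tau$. Start with the first move of $p$ if $X=P$, and with its first two moves if $X=O$.

Let $v$ be such a view, ending with $m$. Since $\tau$ is winning, it extends the chain of $m$ by a move $n$ of $p$. Let $m'$ be the move following $n$ in $p$. Then $vnm'$ is the $X$-view of the prefix of $p$ ending with $m'$. By visibility, $m'$ is justified by a move of $Y$ in $vn$. So its chain also conforms to $\tau$.

The limit is an infinite $X$-view of $p$ whose threads all conform to $\tau$, and hence are all owned by $Y$. This contradicts the validity of the design of $X$. ∎

Propositions 3.7 and 3.8 yield the infinitary version of the theorem of [FQ18].

**Theorem 3.9.** *A positive behaviour is of the form $\mathrm{Val}_P(G)$ with $G$ Borel iff it is regular, local, and its game is Borel. The game $G$ is then unique, and the orthogonal behaviour is $\mathrm{Val}_O(G)$.*

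A game that is not balanced is constructed in the annex.

## 4. A Characterization of μMALL Behaviours

We associate a game with each formula and show that the formula denotes the valid designs of that game. It then remains to recognize which games come from formulas.

### 4.1. Connectives and Fixed Points

**Definition 4.1.** Positive formulas are given by

$$F::=Z\;\Big|\;\bigoplus_{I\in R}\bigotimes_{i\in I}{\downarrow}F_{I,i}^\perp\;\Big|\;\mu Z.F\;\Big|\;\nu Z.F,$$

where $R$ is a finite set of ramifications. The second construct is called a *connective*, and the last two are *binders*. Each bound occurrence of a variable must be separated from its binder by a non-zero even number of connectives.

Let $\rho$ map variables to positive behaviours. We set $[\![Z]\!]_\rho=\rho(Z)$. A connective has its usual meaning, which by internal completeness [Gir01] is

$$\{\{\maltese\}\}\cup\big\{(+,\langle\rangle,I)(E_i)_{i\in I}\;;\;I\in R,\ E_i\in[\![F_{I,i}]\!]_\rho^\perp\text{ placed at address }i\big\}.$$

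The formulas $\mu Z.H$ and $\nu Z.H$ denote the least and greatest fixed points of the monotone map $\mathbf C\mapsto[\![H]\!]_{\rho[Z:=\mathbf C]}$ on the complete lattice of positive behaviours.

A *μMALL behaviour* is the denotation of a closed formula, or the orthogonal of one.

The constants, shift, binary sum and binary tensor of [BDS15, Pav17] correspond to particular choices of $R$. Evenness is the usual positivity condition.

Requiring a non-zero number of connectives excludes only subformulas equivalent to $\mu Z.Z$ or $\nu Z.Z$. The first is the empty sum $\mathbf 0$. The second is the connective with all ramifications and all $F_{I,i}=\mathbf 0$. The proof of Proposition 4.5 applies unchanged to this infinite connective, so regularity and locality hold for such formulas too.

### 4.2. The Game of a Formula

A *letter* is a pair $(I,i)$ with $i\in I$. We code the chain

$$(\langle\rangle,I_0)(i_1,I_1)\cdots(i_1\cdots i_k,I_k)$$

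by the word $(I_0,i_1)\cdots(I_{k-1},i_k)\,I_k$. Threads are coded likewise by infinite words of letters.

A *trace* of a formula $F$ is a walk through occurrences of its subformulas, starting at $F$. It may go from a connective to $F_{I,i}$, reading the letter $(I,i)$. It may go from a binder to its body, or from a bound variable to its binder, reading nothing.

An infinite trace reads an infinite word. Among the occurrences that it visits infinitely often there is an outermost one. This is a binder, which we call *dominant*.

The *depth* of an occurrence is the number of connectives above it. A trace reaching that occurrence has read a number of letters of the same parity as the depth.

**Definition 4.2.** Let $F$ be closed. The arena $T_F$ consists of the chains $wI$ such that a trace reading $w$ ends at a connective with $I\in R$. Each thread over $T_F$ is read by a unique infinite trace. It belongs to $\Omega_F$ iff the dominant binder is a $\nu$ at even depth or a $\mu$ at odd depth. We put $G_F=(T_F,\Omega_F)$.

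The game $G_F$ is Borel, since ownership depends only on which binders are visited infinitely often.

A plain design $D$ has *residuals* $D/w$, defined as follows, with $D/\epsilon=D$.

- If $D/w=(+,\langle\rangle,I)(E_i)_{i\in I}$, then $D/w(I,i)=E_i$ for each $i\in I$.
- If $D/w$ is negative and answers $(\langle\rangle,I)$ by a move of focus $i$, then $D/w(I,i)$ is the positive design that follows $(\langle\rangle,I)$. By plainness it stays under the address $i$.

Residuals are plain, and their polarities alternate. We say that $D$ *follows* a word if the residuals along all its finite prefixes are defined. The infinite words followed by $D$ code the threads consistent with $D$.

For a positive behaviour $\mathbf C$, write $D\models\mathbf C$ if $D\in\mathbf C$ or $D\in\mathbf C^\perp$, according to the polarity of $D$.

**Definition 4.3.** A plain design $D$ *fits* $(F,\rho)$ if the following holds for each trace of $F$ reading a word $w$ followed by $D$.

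- (a) If the trace ends at a connective with set $R$, then $D/w$ is $\{\maltese\}$, or starts with a positive action whose ramification is in $R$, or is negative and answers $(\langle\rangle,I)$ for all $I\in R$.
- (b) If it ends at a free variable $Z$, then $D/w\models\rho(Z)$.
- (c) If it is infinite, the residuals at its dominant binder are positive if this binder is a $\nu$, and negative if it is a $\mu$.

**Lemma 4.4.** *If $D$ fits $(F,\rho)$, then $D\models[\![F]\!]_\rho$.*

*Proof.* We use induction on $F$. The case of a variable is (b).

Let $F$ be a connective. Each defined residual $D/(I,i)$ with $I\in R$ fits $(F_{I,i},\rho)$, hence $D/(I,i)\models[\![F_{I,i}]\!]_\rho$. If $D$ is positive, (a) concludes.

If $D$ is negative, consider a design $(+,\langle\rangle,I)(E_i)_{i\in I}$ of $[\![F]\!]_\rho$. By (a), $D$ answers its first move. Either the answer is $\maltese$, or the interaction continues as that of some $D/(I,i)\in[\![F_{I,i}]\!]_\rho$ with $E_i$. It converges in both cases.

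Let $F$ be a binder with variable $Z$ and body $H$. Put $\mathbf A=[\![F]\!]_\rho$ and $\Phi(\mathbf C)=[\![H]\!]_{\rho[Z:=\mathbf C]}$.

Call *return* a finite trace that ends at $F$ and reads a word followed by $D$. The trivial trace is a return. For a return $u$, let $D_u$ be the corresponding residual. It has the polarity of $D$. A *successor* of $u$ is a return extending $u$ with exactly one more visit to $F$.

Traces of $H$ are the continuations of $u$ that do not come back to $F$, and those ending at $Z$ correspond to successors. So if $D_{u'}\models\mathbf C$ for all successors $u'$ of $u$, then $D_u$ fits $(H,\rho[Z:=\mathbf C])$. The induction hypothesis gives

$$\big(D_{u'}\models\mathbf C\text{ for all successors }u'\text{ of }u\big)\ \Longrightarrow\ D_u\models\Phi(\mathbf C).\tag{$*$}$$

There are three cases.

- *$F$ is a $\mu$ and $D$ is positive, or $F$ is a $\nu$ and $D$ is negative.* By (c), there is no infinite sequence of successors. As $\Phi(\mathbf A)=\mathbf A$, well-founded induction using $(*)$ gives $D_u\models\mathbf A$ for all $u$.
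- *$F$ is a $\nu$ and $D$ is positive.* Let $\mathbf C=\{D_u\;;\;u\text{ a return}\}^{\perp\perp}$. By $(*)$, $\mathbf C\subseteq\Phi(\mathbf C)$. Hence $D\in\mathbf C\subseteq\mathbf A$.
- *$F$ is a $\mu$ and $D$ is negative.* Let $\mathbf C=\{D_u\;;\;u\text{ a return}\}^{\perp}$. By $(*)$, $\Phi(\mathbf C)\subseteq\mathbf C$. Hence $\mathbf A\subseteq\mathbf C$, and $D\in\mathbf A^\perp$. ∎

**Proposition 4.5.** *For every closed formula $F$,*

$$[\![F]\!]=\mathrm{Val}_P(G_F)\qquad\text{and}\qquad[\![F]\!]^\perp=\mathrm{Val}_O(G_F).$$

*In particular, $[\![F]\!]$ is regular and local, and its game is $G_F$.*

*Proof.* Put $\mathbf B=[\![F]\!]$. A design of $\mathrm{Pl}_X(G_F)$ fits $F$. Indeed, (a) follows from totality and (b) is vacuous. Condition (c) says that $X$ owns the threads over $T_F$ consistent with the design, which is validity.

By Lemma 4.4, $\mathrm{Pl}_X(G_F)\subseteq\mathbf B_X$ for both players. Taking orthogonals, Lemma 3.3 gives $\mathbf B_X\subseteq\mathrm{Val}_X(G_F)$ for both players. By Proposition 3.8,

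$$\mathrm{Val}_X(G_F)\subseteq\mathrm{Val}_Y(G_F)^\perp\subseteq\mathbf B_Y^\perp=\mathbf B_X .$$

The last assertion follows from Proposition 3.7. ∎

### 4.3. Rational Behaviours

**Definition 4.6.** A game $(T,\Omega)$ is *rational* if it uses finitely many ramifications, the codes of $T$ form a regular language, and the codes of $\Omega$ form an $\omega$-regular language. A behaviour is *rational* if its game is.

The next proof adapts the classical translation of parity automata into fixed-point terms [Niw97].

**Proposition 4.7.** *A game is rational iff it is $G_F$ for some closed formula $F$.*

*Proof.* The traces of $F$ are the runs of a finite automaton, and ownership depends on the set of states visited infinitely often. So $G_F$ is rational.

Conversely, let $(T,\Omega)$ be rational. Every $\omega$-regular language is recognized by a deterministic parity automaton [Tho97]. Take the product of such an automaton for $\Omega$ with an automaton for $T$ and a counter modulo 2. We obtain a finite deterministic automaton on letters, with initial state $q_0$, transition function $\delta$ and priority function $\pi$, such that:

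- the state $q$ reached on $w$ determines the parity of $|w|$ and the set $R_q=\{I\;;\;wI\in T\}$;
- $\delta(q,I,i)$ is defined iff $I\in R_q$ and $i\in I$;
- a thread is in $\Omega$ iff the least priority seen infinitely often is even.

By renumbering priorities, we may assume that $\pi$ is injective. Let $\sigma_q$ be $\nu$ if $\pi(q)$ has the same parity as the lengths of the words leading to $q$, and $\mu$ otherwise.

For a set $L$ of states, put $F(q,L)=Z_q$ if $q\in L$. Otherwise put

$$F(q,L)=\sigma_qZ_q.\bigoplus_{I\in R_q}\bigotimes_{i\in I}{\downarrow}F\big(\delta(q,I,i),L'\big)^\perp,\qquad L'=\{q\}\cup\{r\in L\;;\;\pi(r)<\pi(q)\}.$$

The recursion terminates, because $\sum_{r\in L}2^{-\pi(r)}$ strictly increases and takes finitely many values. Let $F=F(q_0,\emptyset)$, each variable being bound by the nearest binder of that name. The formula is closed. It satisfies the evenness condition because states determine parity.

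The successive binders on a trace spell the run of the automaton, so $T_F=T$.

Consider an infinite trace with dominant binder $b$, and another binder $b'$ that it visits infinitely often. The trace leaves the subformula $b'$ infinitely often. So some variable inside $b'$ is bound by a binder $b''$ strictly above $b'$ that is also visited infinitely often. The state of $b''$ stayed in $L$ at $b'$, so its priority is smaller than that of $b'$.

By induction on the depth of $b'$, the state of $b$ has the least priority seen infinitely often. By the choice of $\sigma_q$, we get $\Omega_F=\Omega$. ∎

We can now state the main theorem.

**Theorem 4.8.** *A behaviour is a μMALL behaviour iff it is regular, local and rational.*

*Proof.* It suffices to treat positive behaviours. Necessity follows from Propositions 4.5 and 4.7.

Conversely, let $\mathbf B$ be regular, local and rational. Proposition 4.7 gives a formula $F$ with $G_F=G(\mathbf B)$. By Propositions 3.7 and 4.5,

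$$\mathbf B=\mathrm{Val}_P(G(\mathbf B))=[\![F]\!].\qquad∎$$

A finite behaviour has a finite arena by Lemma 2.5, so it is automatically local and rational. A finite arena $T$ is $T_F$ for an evident formula $F$ without binders. Thus the regular finite behaviours are the sets $\mathrm{Tot}_X(T)$ with $T$ finite, and they are generated by (MALL). This recovers the characterization of [FQ18].

**Example 4.9.** None of the three conditions follows from the other two.

- A finite non-regular behaviour, such as $\mathbf A$ in Example 5.3, is local and rational.
- There are uncountably many Borel games and only countably many rational ones. By Theorem 3.9, some regular local behaviours are therefore not rational.
- The behaviour $\mathbf W$ of Example 3.5 is regular. It is rational, since $P$ owns every thread of its arena $T$. It is not local, for otherwise Proposition 3.7 would give $\mathbf W=\mathrm{Tot}_P(T)$.

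So $\mathbf W$ is not a μMALL behaviour, although it is regular and solves the equation $Z={\downarrow}{\uparrow}Z\otimes{\downarrow}{\uparrow}Z$. In particular, Pavaux's proposal cannot be repaired by requiring a decomposition into finitely many behaviours up to renaming.

## 5. Beyond Regular Behaviours

Non-regular behaviours can impose an order on independent actions, or correlate choices made in separate branches [FQ18, §§4.2, 5]. We show that a single additional operation accounts for all such phenomena: the intersection of behaviours of the same base.

### 5.1. Principal Behaviours

The next proposition describes a design by finite types, in the spirit of principal typings with intersection types [CDV80]. Its proof uses the order on designs from Girard's separation theorem [Gir01].

Let $D$ be a design of $X$, and let $v$ be a view on which $D$ is defined. Put $v^+=vD(v)$ if $D(v)$ is a move, and $v^+=v$ if $D(v)=\maltese$. Let $T_v$ be the finite arena of the chains of $v^+$. By Section 4.3, $\mathrm{Tot}_X(T_v)$ is a MALL behaviour.

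**Proposition 5.1.** *$\{D\}^{\perp\perp}=\bigcap_v\mathrm{Tot}_X(T_v)$, where $v$ ranges over the views on which $D$ is defined. An empty intersection means $\top$.*

*Proof.* In the $X$-view $v^+$, a move of $X$ justifies at most the next move. By induction on length, every $X$-view over $T_v$ consistent with $D$ is therefore a prefix of $v^+$. When it is the turn of $X$, the design $D$ answers such a prefix by the next move of $v^+$ or by $\maltese$. So $D\in\mathrm{Tot}_X(T_v)$. As this set is a behaviour, it includes $\{D\}^{\perp\perp}$.

Conversely, let $D'$ lie in the intersection. Suppose that $D(v)$ is defined and that $v$ is consistent with $D'$. By totality on $T_v$, the answer $D'(v)$ is $\maltese$ or a move of $v^+$ that does not occur in $v$. Hence

$$D'(v)\in\{D(v),\maltese\}.$$

Against any $E\in\{D\}^\perp$, the design $D'$ thus follows the interaction of $D$ with $E$ until a daimon is played. So $D'\perp E$. ∎

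### 5.2. A Grammar for All Behaviours

**Theorem 5.2.**

1. *Every behaviour can be written as*
$$\bigcap_{j\in J}\Big(\bigcap_{k\in K_j}\mathbf M_{j,k}\Big)^{\perp},$$
*where the $\mathbf M_{j,k}$ are MALL behaviours.*
2. *A behaviour is finite iff it is generated by the grammar (MALL) extended with $\mathbf P\cap\mathbf P$ and $\mathbf N\cap\mathbf N$. In that case the sets $J$ and $K_j$ may be taken finite.*

*Proof.* A behaviour $\mathbf B$ is the orthogonal of the incarnation $|\mathbf B^\perp|$. Hence

$$\mathbf B=\bigcap_{E\in|\mathbf B^\perp|}\big(\{E\}^{\perp\perp}\big)^\perp ,$$

and Proposition 5.1 gives 1. If $\mathbf B$ is finite, so is $\mathbf B^\perp$ by Lemma 2.5. Then all these intersections are finite, and $\mathbf B$ is generated by the extended grammar.

It remains to check that the extended grammar generates only finite behaviours. The behaviours $\mathbf 0$ and $\mathbf 1$ are finite, and orthogonality preserves finiteness.

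By internal completeness, the designs of $\mathbf P\oplus\mathbf P'$ are those of $\mathbf P$ or $\mathbf P'$. The designs of $\mathbf P\otimes\mathbf P'$ are the tensors of a design of each. The designs of ${\downarrow}\mathbf N$ are $\{\maltese\}$ and the designs of $\mathbf N$ prefixed by a fixed action. These three operations therefore preserve condition 2 of Lemma 2.5. The negative connectives follow by duality.

Finally, let $\mathbf A$ and $\mathbf A'$ satisfy that condition with sets $K$ and $K'$, and let $D\in\mathbf A\cap\mathbf A'$. Take the corresponding subdesigns of $D$ in $\mathbf A$ and in $\mathbf A'$. Their union is a subdesign of $D$ with moves in $K\cup K'$. It belongs to $\mathbf A\cap\mathbf A'$, since behaviours are closed under extension of designs. ∎

Both layers of intersection are needed, even for finite behaviours.

**Example 5.3.** We start from the entangled behaviour of [FQ18, §4.2]. For $j,k\in\{0,1\}$, let $D_{jk}$ be the design that plays $(\langle\rangle,\{1,2\})$, answers $(1,\{0\})$ by $(1.0,\{j\})$, answers $(2,\{0\})$ by $(2.0,\{k\})$, and has no other answer.

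Let $\mathbf A=\{D_{00},D_{11}\}^{\perp\perp}$. It is finite by Proposition 5.1 and Theorem 5.2. It does not contain $D_{01}$, since a counter-design may ask both questions in turn and accept only equal answers.

Totality is checked one view at a time. Each view consistent with $D_{01}$, with $P$ to move, is consistent with $D_{00}$ or $D_{11}$ and is treated by that design in the same way. So every MALL behaviour containing $D_{00}$ and $D_{11}$ contains $D_{01}$. In particular, $\mathbf A$ is not regular.

Now let $\mathbf B=\mathbf A\oplus{\downarrow}\mathbf A^\perp$, where the shift uses the address $3$. By the argument above, $\mathbf B$ is not an intersection of MALL behaviours.

Let $E_{jk}$ answer $(\langle\rangle,\{1,2\})$ by $\maltese$, and answer $(\langle\rangle,\{3\})$ by $D_{jk}$ placed at address $3$. Then $\mathbf B^\perp$ contains $E_{00}$ and $E_{11}$ but not $E_{01}$. By the same argument, $\mathbf B^\perp$ is not an intersection of MALL behaviours either.

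## 6. Conclusion

The theorem of [FQ18] is the finite and regular case of a larger picture. Regularity says that a behaviour has a formula tree. Locality says that its infinite designs are governed by the branches of that tree. Rationality says that the tree and the ownership of its branches are recognized by finite automata. Together, these three properties characterize μMALL. Outside regularity, intersection is the only operation that has to be added to MALL.

Two points remain open. We have no description of the non-Borel balanced games other than their definition. We also do not characterize the behaviours obtained by combining fixed points with finite intersections.

## Annex. A Game That Is Not Balanced

The construction uses the axiom of choice. Its folding maps are those that define Knaster's continuum. A related tension between determinacy and orientations of acyclic graphs appears in [Mks16].

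**Proposition A.1.** *There is a game that is not balanced.*

*Proof.* We build an infinite play in which each infinite view can be given a thread of its own.

*The play.* Round $k$ uses $N=2^k$ pairwise incomparable addresses $a^k_1,\dots,a^k_N$, starting from $a^0_1=\langle\rangle$. It consists of the moves

$$m^k_1\cdots m^k_N\;r^k_N\cdots r^k_1,\qquad m^k_j=(a^k_j,\{0,1\}),\quad r^k_j=(a^k_j.0,\{0\}).$$

The addresses of the next round are $a^{k+1}_j=a^k_j.0.0$ and $a^{k+1}_{2N+1-j}=a^k_j.1$, for $1\le j\le N$. Let $p$ be the concatenation of all rounds. Its foci are distinct. It alternates because the length of $a^k_j$ has the parity of $j-1$.

For $0\le j\le N$, let $u^k_j$ be the view of the prefix ending with $m^k_j$, taken for $P$ if $j$ is even and for $O$ if $j$ is odd. For $j=0$, use the prefix preceding round $k$. The definition of views gives, for $0\le j<N$,

$$
\begin{aligned}
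u^{k+1}_j&=u^k_j\;m^k_{j+1}\,r^k_{j+1}\,r^k_j\,m^{k+1}_j,\\
u^{k+1}_{2N-j}&=u^k_j\;m^k_{j+1}\,m^{k+1}_{2N-j},\\
u^{k+1}_N&=u^k_N\;r^k_N\,m^{k+1}_N,
\end{aligned}
$$

where the last two moves of the first line are omitted if $j=0$.

These formulas show visibility:

- $r^k_j$ is played on a view containing its justifier $m^k_j$;
- for $j<N$, the move $m^{k+1}_{j+1}$ is played on $u^{k+1}_j$, which contains its justifier $r^k_{j+1}$;
- for $1\le j\le N$, the move $m^{k+1}_{2N+1-j}$ is played on $u^{k+1}_{2N-j}$, which contains its justifier $m^k_j$.

So $p$ is a play.

*Its views and threads.* Let $\Pi_k$ be the path graph on the vertices $0,\dots,2^k$, where edge $j$ joins $j-1$ to $j$. Fold $\Pi_{k+1}$ onto $\Pi_k$ by $f(j)=\min(j,2N-j)$. This map preserves the parity of vertices, and $u^{k+1}_j$ strictly extends $u^k_{f(j)}$.

Let $H$ be the inverse limit of these graphs. Its vertices and edges are the sequences of vertices and edges compatible with the foldings. Each edge joins an even vertex to an odd vertex.

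A vertex $x=(j_k)$ gives an infinite view $c_x=\lim_k u^k_{j_k}$, for $P$ if $x$ is even and for $O$ if $x$ is odd. Every infinite view of $p$ has this form. Indeed, its prefix up to an opponent's move of round $k$ extends some $u^k_j$, and König's lemma then provides a compatible sequence.

An edge $e=(e_k)$ gives the thread $t_e$ through the moves $m^k_{e_k}$. Distinct edges give distinct threads. If $x$ is an endpoint of $e$, the formulas above show that $m^k_{e_k}$ occurs in $u^{k+1}_{j_{k+1}}$ for every $k$. So $t_e$ is a thread of $c_x$.

*The ownership.* Every edge at $f(j)$ lifts to an edge at $j$. Hence a vertex of $H$ has degree 2 as soon as one of its coordinates is an interior vertex. The only other vertex is $(0,0,\dots)$, which has degree 1.

The components of $H$ are therefore one ray, together with two-way infinite paths or cycles. Orient the ray away from its end, and choose a direction on each other component. Every vertex then has an outgoing edge.

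Let $T$ be the set of chains of $p$, and let $\Omega$ consist of the threads $t_e$ such that $e$ leaves an even vertex. Each infinite $X$-view of $p$ has a thread owned by $X$. So $p^P$ and $p^O$ are both valid for $(T,\Omega)$. Their interaction is the infinite play $p$, so this game is not balanced. ∎
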